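\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[breaklinks=true]{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ldim}{Ldim}

\begin{document}

\title{Ramsey numbers of slice-wise stable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypergraph is slice-wise stable if the graphs obtained by fixing all but two vertices of an edge are uniformly stable. We determine the growth of the Ramsey numbers of such hypergraphs in every arity. For $3$-hypergraphs whose slices omit trees of height $d$, the Ramsey number is $2^{(\log n)^{\Theta(d)}}$. Thus the Erd\H{o}s--Hajnal property fails, but there are always homogeneous sets of size $2^{(\log N)^{c}}$, whereas the simplest unstable slices allow all homogeneous sets to be logarithmic. For $k$-hypergraphs, the Erd\H{o}s--Rado bound $\twr_k(O(n))$ improves to $\twr_k(O(\log\log n))$, and this is best possible for every $k\geq 3$. The upper bound extends to indiscernible sets for arbitrary slice-wise stable relations.
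\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Homogeneous sets in stable hypergraphs}
Malliaris and Shelah \cite{MS} established two basic properties of finite stable graphs. Such graphs have regular partitions without irregular pairs, and they have cliques or independent sets of polynomial size. Both properties extend to hypergraphs that are \emph{partition-wise} stable, meaning that the edge relation is stable as a relation between vertices and $(k-1)$-tuples \cite{MS, CS18, CS21, AFP}.

A much weaker requirement is \emph{slice-wise} stability, which asks only that the graphs obtained by fixing $k-2$ vertices be uniformly stable. For example, a $3$-hypergraph is slice-wise stable if the link of each vertex is cut out by a bounded number of polynomial equations of bounded degree in a bounded number of variables, even if the coefficients depend on the vertex in an arbitrary way.

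Terry and Wolf \cite{TW} and Chernikov and Towsner \cite{CT} studied how much of the theory of stable graphs survives under this assumption. Their work concerns regularity. Here we answer the question for the second property, the existence of large homogeneous sets, in all arities.

\subsection{History of the problem}
Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. By Erd\H{o}s and Rado \cite{ER}, for $k\geq 3$ every $k$-hypergraph on $\twr_k(O(n))$ vertices has a homogeneous set (a clique or an independent set) of size $n$. Lower bounds of tower type come from the stepping-up construction of Erd\H{o}s and Hajnal, see \cite{EHR, GRS}.

For semi-algebraic hypergraphs of bounded complexity, Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS} showed that the correct bound is $\twr_{k-1}(n^{\Theta(1)})$. Chernikov, Starchenko and Thomas \cite{CST} studied the same question in NIP structures, and Nguyen, Scott and Seymour \cite{NSS} proved that the upper bound $\twr_{k-1}(n^{O(1)})$ holds whenever the VC-dimension is bounded.

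Terry and Wolf \cite{TW} proved a regularity lemma for slice-wise stable $3$-hypergraphs in which the irregular triples are controlled by a small set of pairs. They conjectured that irregular triples could be avoided altogether. Chernikov and Towsner \cite{CT} refuted this using the hypergraph on ternary words in which three words form an edge when they separate from each other at the same position.

As for Ramsey numbers, the Erd\H{o}s--Rado argument and the theorem for stable graphs give the bound $\twr_{k-1}(n^{O(1)})$ for slice-wise stable $k$-hypergraphs. For $k=3$ this yields homogeneous sets of size $(\log N)^{c}$ in hypergraphs on $N$ vertices. We know of no better earlier bound.

\subsection{Summary of the results}
As in \cite[Section 2]{CT}, we measure stability by trees: a binary relation is \emph{$d$-stable} if it has no tree of height $d$ (Definition \ref{def:rank}). This is equivalent to omitting half-graphs, up to a change of $d$.

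\begin{definition}
Let $H=(V,E)$ be a $k$-hypergraph, so $E$ is a set of $k$-element subsets of $V$. The \emph{slice} of $H$ at a $(k-2)$-element set $F\subseteq V$ is
\[H_F:=\{(y,z)\in V^2 : F\cup\{y,z\}\in E\}.\]
We call $H$ \emph{slice-wise $d$-stable} if all its slices are $d$-stable. Let $R_{k,d}(n)$ be the least $N$ such that every slice-wise $d$-stable $k$-hypergraph with at least $N$ vertices has a homogeneous set of size $n$.
\end{definition}

Our main result is that Ramsey numbers of slice-wise stable $3$-hypergraphs are quasi-polynomial.

\begin{thmx}\label{thm:A}
For every $d\geq 1$ there is $C$ such that for all $n\geq 2$,
\[R_{3,d}(n)\leq 2^{C(\log n)^{2d}}.\]
\end{thmx}

Equivalently, a slice-wise $d$-stable $3$-hypergraph on $N$ vertices has a homogeneous set of size $2^{c(\log N)^{1/(2d)}}$, with $c=c(d)>0$. Stability is exactly what is needed here. If the slices may be Boolean combinations of a few half-graphs, then the Ramsey number is already exponential (Remark \ref{rem:unstable}).

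The linear dependence of the exponent on $d$ is also correct.

\begin{thmx}\label{thm:B}
There is an absolute constant $c>0$ such that for every sufficiently large $d$, and every $n$ sufficiently large in terms of $d$,
\[R_{3,d}(n)\geq 2^{(\log n)^{cd}}.\]
The hypergraphs witnessing this have clique number bounded in terms of $d$.
\end{thmx}

In higher arity, each additional vertex costs a full exponential.

\begin{thmx}\label{thm:C}
For every $k\geq 3$ and $d$ sufficiently large in terms of $k$, there is $C$ such that for all large $n$,
\[\twr_{k-1}\left(\tfrac{1}{10}(\log n)^2\right)\leq R_{k,d}(n)\leq \twr_{k-1}\left(C(\log n)^{2d}\right).\]
The upper bound holds for all $d\geq1$.
\end{thmx}

In particular $R_{k,d}(n)=\twr_k(\Theta(\log\log n))$. For $k\geq 3$ the resulting picture is as follows.
\begin{center}
\begin{tabular}{ll}
arbitrary hypergraphs & $\twr_k(O(n))$\\
bounded VC-dimension & $\twr_k(\Theta(\log n))$\\
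slice-wise stable & $\twr_k(\Theta(\log\log n))$\\
partition-wise stable & $n^{O(1)}$
\end{tabular}
\end{center}
For $k\geq 4$ we do not determine the power of $\log n$ in Theorem \ref{thm:C}; see Problem \ref{prob}.

Finally, symmetry of the edge relation is not needed. Following \cite{CT}, a relation $E\subseteq V^k$ is slice-wise $d$-stable if fixing any $k-2$ of its coordinates gives a $d$-stable relation.

\begin{thmx}\label{thm:D}
For all $k\geq 3$ and $d,q\geq 1$ there is $C$ such that the following holds for all large $n$. If $E_1,\ldots,E_q\subseteq V^k$ are slice-wise $d$-stable and $|V|\geq\twr_{k-1}((\log n)^C)$, then there is $S\subseteq V$ of size $n$ such that each $E_i$ is constant on the $k$-tuples of distinct elements of $S$.
\end{thmx}

\subsection{Method and structure of the paper}
Section \ref{sec:prelim} fixes notation and collects the known results that we use.

Theorem \ref{thm:A} is proved in Section \ref{sec:upper}. We build the homogeneous set as the set of leaves of a binary tree, splitting each set into two large parts. For graphs this scheme goes back to Erd\H{o}s and Hajnal \cite{EH}, and it is combined with VC-dimension in \cite{FPS}. For $3$-hypergraphs there is a new difficulty. Two vertices of a triple may lie in the same tiny set far down the tree, and density estimates obtained at the top say nothing about such triples.

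We get around this by separating two kinds of error. To each splitting we attach a graph $W$ between the two parts. The density of pairs missing from $W$ only has to be polynomially small in $n$, because we choose the tree at random so that each single leaf is well spread. The triples of the wrong colour that contain two pairs of $W$ must be much rarer. If they are not, we can lower the rank of the neighbourhoods of $W$ inside the slices, and this can happen fewer than $2d$ times.

Theorem \ref{thm:B} is proved in Section \ref{sec:lower}, by iterating a random product. Each iteration raises the power of $\log n$ by almost one and raises the rank of the slices by a constant. Defining edges through a random labelling of pairs is in the spirit of the constructions in \cite{CFS}.

Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:higher}. The upper bounds follow from Theorem \ref{thm:A} and the Erd\H{o}s--Rado argument. For the lower bound we start from the example of Chernikov and Towsner over a large alphabet. The classical stepping-up construction compares the positions at which words separate, and this creates half-graphs. We replace it by one that uses only the unordered shape of a tree and the set of its labels.

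\section{Stability, ranks and mistake bounds}\label{sec:prelim}

\subsection{Some notation}
Hypergraphs are finite, $\log$ is to base $2$, and $[n]=\{1,\ldots,n\}$. For a $k$-hypergraph $H$, let $\chi_H(x_1,\ldots,x_k)$ be $1$ if $\{x_1,\ldots,x_k\}$ is an edge and $0$ otherwise. In particular it is $0$ if an entry is repeated. We write $\alpha(H)$ and $\omega(H)$ for the independence and clique numbers, and $\hom(H)$ for their maximum. For $W\subseteq X\times Y$, the \emph{rows} and \emph{columns} of $W$ are $W_x=\{y:(x,y)\in W\}$ and $W^y=\{x:(x,y)\in W\}$.

We write $2^r$ and $2^{<r}$ for the sets of binary strings of length $r$ and of length less than $r$, and $\sigma|_i$ for the prefix of $\sigma$ of length $i$. For distinct words $x,y$ of the same length, $\delta(x,y)$ is the first position where they differ, and $\delta(x,x)=\infty$.

\subsection{Trees and ladders}
\begin{definition}\label{def:rank}
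Let $G\subseteq X\times Y$ and $U\subseteq X$. A \emph{tree of height $r$ in $U$} consists of elements $a_\sigma\in U$ for $\sigma\in 2^r$ and $b_\tau\in Y$ for $\tau\in 2^{<r}$ such that, for $0\le i<r$, we have $(a_\sigma,b_{\sigma|_i})\in G$ exactly when the digit of $\sigma$ following $\sigma|_i$ is $1$. The \emph{rank} $\rk_G(U)$ is the largest height of such a tree, with $\rk_G(\emptyset)=-1$. The relation $G$ is \emph{$d$-stable} if $\rk_G(X)<d$.

A \emph{ladder of length $L$} consists of $a_1,\ldots,a_L\in X$ and $b_1,\ldots,b_L\in Y$ with $(a_i,b_j)\in G\iff i\leq j$.
\end{definition}

\begin{fac}\label{fac:stable}
\begin{enumerate}
\item If $\rk_G(U)\leq r$ with $r\geq 0$ and $b\in Y$, then one of $U\cap G^b$ and $U\setminus G^b$ has rank at most $r-1$.
\item The rows of a $d$-stable relation form a family of VC-dimension less than $d$.
\item A $d$-stable relation has no ladder of length $2^d$. Conversely, a relation with no ladder of length $L$ is $d$-stable for some $d=d(L)$.
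\item A Boolean combination of $r$ relations, each of which is $d$-stable or the transpose of a $d$-stable relation, is $d'$-stable for some $d'=d'(d,r)$.
\item For any colouring of $2^{<4\ell}$ with four colours, there is a map $\iota:2^{<\ell}\to 2^{<4\ell}$ with monochromatic image such that $\iota(\tau)$ extends $\iota(\sigma)i$ whenever $\tau$ extends $\sigma i$, for $i\in\{0,1\}$.
\end{enumerate}
\end{fac}

Items (1) and (2) are immediate from the definition. Items (3) and (5) are due to Hodges \cite{Ho}; for this form of (5) see \cite[Section 2.2]{CoT}. Item (4) follows from (3) and Ramsey's theorem.

A relation is \emph{$r$-elementary} if it is a Boolean combination of at most $r$ relations of the form $u(x)=w(y)$, where $u$ and $w$ are arbitrary functions. A condition on $x$ alone, or on $y$ alone, has this form. Such an equality has no ladder of length $2$. Hence $r$-elementary relations are $d$-stable for some $d$ depending only on $r$.

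\subsection{Packing and online learning}
\begin{fac}[Haussler \cite{Ha}]\label{fac:packing}
Let $\mathcal F$ be a family of subsets of a finite set $U$, of VC-dimension at most $D$, and let $0<\rho<1$. If $|A\triangle B|>\rho|U|$ for all distinct $A,B\in\mathcal F$, then $|\mathcal F|\leq e(D+1)(2e/\rho)^D$.
\end{fac}

The \emph{Littlestone dimension} $\Ldim(\mathcal C)$ of a class $\mathcal C$ of functions $Z\to\{0,1\}$ is the rank of $\mathcal C$ in the relation $\{(g,z):g(z)=1\}$. A \emph{learner} for $\mathcal C$ is a deterministic strategy in the following game. Points of $Z$ arrive one at a time. The learner guesses the value at each point of an unknown $g\in\mathcal C$, and is then told that value.

\begin{fac}[Littlestone \cite{Li}]\label{fac:learn}
$\Ldim(\mathcal C)$ is the least $s$ such that some learner for $\mathcal C$ never makes more than $s$ mistakes.
\end{fac}

We always let a learner forget the rounds in which it guessed correctly. This does not affect the bound. Consequently, if an optimal learner for $\mathcal C$ makes $\Ldim(\mathcal C)+1$ mistakes on some sequence of labelled points, then no member of $\mathcal C$ agrees with the labels of those mistaken points.

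\section{Homogeneous sets in slice-wise stable $3$-hypergraphs}\label{sec:upper}

Throughout this section $H=(V,E)$ is a slice-wise $d$-stable $3$-hypergraph. We write $\chi=\chi_H$, and $\rk_x$ for the rank in the slice $H_x$.

\subsection{Reduced relations}
\begin{definition}
Let $0\leq t\leq 2d-1$. A relation $W\subseteq V\times V$ is \emph{$t$-reduced} if the following hold.
\begin{enumerate}
\item There are $A,B\subseteq V$, vertices $v_1,\ldots,v_t$ and $e_1,\ldots,e_t\in\{0,1\}$ with
\[W=\{(x,y)\in A\times B:\chi(x,y,v_i)=e_i\text{ for all }i\in[t]\}.\]
\item There are integers $r,s$ with $r+s=2d-2-t$ such that $\rk_x(W_x)\leq r$ and $\rk_y(W^y)\leq s$ for all $x,y\in V$.
\end{enumerate}
\end{definition}

Every rectangle is $0$-reduced, with $r=s=d-1$. The intersection of a $t$-reduced relation with a rectangle is $t$-reduced. If $W\neq\emptyset$ then $r,s\geq 0$, so every $(2d-1)$-reduced relation is empty.

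Condition (1) gives large rectangles that lie almost inside $W$.

\begin{lemma}\label{lem:rect}
There is $C_1=C_1(d)\geq1$ with the following property. Let $0<\varepsilon,\beta\leq\frac12$, let $U\subseteq V$ be nonempty, and let $W\subseteq U\times U$ be $t$-reduced with $|W|\geq\beta|U|^2$. Then for every positive integer $a\leq\lceil(\varepsilon\beta)^{C_1}|U|\rceil$ there are $A,B\subseteq U$ of size $a$ with $|(A\times B)\setminus W|\leq\varepsilon a^2$.
\end{lemma}
\begin{proof}
A nonempty row $W_x$ is the intersection of a fixed set with $t\le 2d$ further sets, the $i$th of which is a row of $H_{v_i}$ or its complement. By Fact \ref{fac:stable}(2) and the Sauer--Shelah lemma, the rows of $W$ have at most $1+(p+1)^{2d^2}$ traces on any $p$ points. So their VC-dimension is at most some $D=D(d)$.

Let $X=\{x\in U:|W_x|\geq\beta|U|/2\}$. Then $|X|\geq\beta|U|/2$. Put $\rho=\varepsilon\beta/2$, and take a maximal subset of $X$ whose rows pairwise differ in more than $\rho|U|$ points. By Fact \ref{fac:packing} and maximality, there is $x_0\in X$ such that
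\[A_0=\{x\in X:|W_x\triangle W_{x_0}|\leq\rho|U|\}\]
has size at least $|X|/(e(D+1)(2e/\rho)^D)$. Let $B_0=W_{x_0}$. For suitable $C_1$, both $A_0$ and $B_0$ have size at least $(\varepsilon\beta)^{C_1}|U|$. Every $x\in A_0$ satisfies $|B_0\setminus W_x|\leq\rho|U|\leq\varepsilon|B_0|$. Now choose $A\subseteq A_0$ and $B\subseteq B_0$ of size $a$ independently at random. The expectation of $|(A\times B)\setminus W|$ is at most $\varepsilon a^2$.
\end{proof}

Condition (2) shows that if $W$ cannot be reduced further, then it determines the colours of almost all triples containing two of its pairs. For $c,c'\in\{0,1\}$ put
\begin{align*}
Z(W,c)&=\{(x,y,y'):y,y'\in W_x,\ \chi(x,y,y')\neq c\},\\
Z'(W,c')&=\{(x,x',y):x,x'\in W^y,\ \chi(x,x',y)\neq c'\}.
\end{align*}

\begin{lemma}\label{lem:cherry}
Let $t\leq 2d-2$, $S\subseteq V$ and $\eta>0$. Suppose that every $(t+1)$-reduced relation contained in $S\times S$ has size at most $\eta|S|^2$. Then for every $t$-reduced $W\subseteq S\times S$ there are a $t$-reduced $W'\subseteq W$ with $|W'|\geq|W|/4$ and $c,c'\in\{0,1\}$ such that
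\[|Z(W',c)|\leq 6\eta|S|^3\quad\text{and}\quad|Z'(W',c')|\leq 6\eta|S|^3.\]
\end{lemma}
\begin{proof}
We may assume $W\neq\emptyset$. Let $r,s\geq 0$ be as in the definition. For $x,v\in S$, Fact \ref{fac:stable}(1) applied to the slice $H_x$ gives $c(x,v)\in\{0,1\}$ with
\[\rk_x\left(\{y\in W_x:\chi(x,y,v)\neq c(x,v)\}\right)\leq r-1.\]
For fixed $v\in S$ and $e\in\{0,1\}$, the relation
\[\{(x,y)\in W:c(x,v)=e,\ \chi(x,y,v)=1-e\}\]
is $(t+1)$-reduced. Indeed, the first condition only shrinks $A$, the second is one new condition of the permitted form, the rows have rank at most $r-1$, and the columns have only become smaller. Therefore the set
\[Q=\{(x,y,v)\in S^3:(x,y)\in W,\ \chi(x,y,v)\neq c(x,v)\}\]
has at most $2\eta|S|^3$ elements.

Let $c(x)$ be a most frequent value of $c(x,\cdot)$ on $W_x$, and let $\mu_x\leq|W_x|/2$ be the number of $y\in W_x$ with $c(x,y)\neq c(x)$. If $y,y'\in W_x$ and $c(x,y)\neq c(x,y')$, then by the symmetry of $\chi$ one of $(x,y,y')$ and $(x,y',y)$ is in $Q$. Hence
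\[\sum_x\mu_x|W_x|\leq\sum_x2\mu_x(|W_x|-\mu_x)\leq 2|Q|.\]
If $y,y'\in W_x$ and $\chi(x,y,y')\neq c(x)$, then either $(x,y,y')\in Q$ or $c(x,y')\neq c(x)$. So there are at most $3|Q|\leq6\eta|S|^3$ such triples.

The same argument for columns gives a function $c'(y)$. Finally, choose the values $c,c'$ for which
\[W'=\{(x,y)\in W:c(x)=c,\ c'(y)=c'\}\]
is largest.
\end{proof}

\subsection{Construction of a homogeneous set}
Fix $n\geq2$, and put
\[\ell=\max\{\lceil\log n\rceil,2^{d+1}\},\qquad m=4\ell,\qquad\varepsilon=2^{-6m-2}.\]
Let $\beta_0=N_0=1$, and define
\begin{equation}\label{eq:param}
\gamma_t=\frac12\left(\frac{\varepsilon\beta_t}{4}\right)^{C_1},\qquad
\beta_{t+1}=\frac14\left(\frac{\gamma_t}{2}\right)^{3m},\qquad
N_{t+1}=\frac{N_t}{\beta_{t+1}}.
\end{equation}

\begin{prop}\label{prop:main}
Suppose that $\hom(H)<n$. Then for every $t\leq 2d-1$ and every $U\subseteq V$ with $|U|\geq N_t$, there is a $t$-reduced $W\subseteq U\times U$ with $|W|\geq\beta_t|U|^2$.
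\end{prop}
\begin{proof}
For $t=0$ take $W=U\times U$. Suppose that the statement holds for some $t\leq 2d-2$ and that $S$ is a counterexample for $t+1$. Write $\gamma=\gamma_t$ and $\eta=\beta_{t+1}$. Then $|S|\geq N_{t+1}$, and Lemma \ref{lem:cherry} applies to $S$ and $\eta$.

Let $n_0=|S|$ and $n_{j+1}=\lceil\gamma n_j\rceil$. By \eqref{eq:param}, for all $j\leq m$,
\begin{equation}\label{eq:sizes}
n_j\geq\gamma^m|S|\geq4\cdot8^mN_t.
\end{equation}
Let $j<m$, and let $U\subseteq S$ have size $n_j$. A \emph{splitting} of $U$ is a tuple $(A,B,W,c,c')$, where $A,B\subseteq U$ have size $n_{j+1}$, $W\subseteq S\times S$, and
\[|(A\times B)\setminus W|\leq\varepsilon n_{j+1}^2,\qquad |Z(W,c)|,\ |Z'(W,c')|\leq6\eta|S|^3.\]
Its \emph{support} is $A\cup B$. We do not require $A$ and $B$ to be disjoint.

\begin{claim}\label{cla:family}
There are at least $n_j/(4n_{j+1})$ splittings of $U$ with pairwise disjoint supports.
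\end{claim}
\begin{proof}
Take a maximal family of splittings with pairwise disjoint supports, and let $U'$ be the uncovered part of $U$. Suppose $|U'|\geq n_j/2$. Then $|U'|\geq N_t$ by \eqref{eq:sizes}. The induction hypothesis and Lemma \ref{lem:cherry} give a $t$-reduced $W\subseteq U'\times U'$ of size at least $\beta_t|U'|^2/4$, together with colours $c,c'$ satisfying the bounds on $Z$ and $Z'$. Since $(\varepsilon\beta_t/4)^{C_1}|U'|\geq\gamma n_j$, Lemma \ref{lem:rect} completes this to a splitting supported in $U'$. This contradicts maximality. So the supports, each of size at most $2n_{j+1}$, cover more than half of $U$.
\end{proof}

Fix such a family for every $j<m$ and every $U$ of size $n_j$. We now build a random tree. Let $U_\emptyset=S$. Given $U_\rho$ with $\rho\in2^{<m}$, choose a splitting
\[(U_{\rho0},U_{\rho1},W_\rho,c_\rho,c'_\rho)\]
uniformly from the family for $U_\rho$. For each $\sigma\in2^m$, choose $x_\sigma$ uniformly from $U_\sigma$. Each choice is made with fresh randomness.

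Let $\rho$ have length $j$, and let $\sigma\in2^m$ extend $\rho$. Conditionally on the choices that determine $U_\rho$, every $u\in U_\rho$ satisfies
\begin{equation}\label{eq:spread}
\Pr(x_\sigma=u)\leq4^{m-j}/n_j.
\end{equation}
This follows by downward induction on $j$. It is clear for $j=m$. For $j<m$, the vertex $u$ is in the support of at most one splitting in the family, and that splitting is chosen with probability at most $4n_{j+1}/n_j$.

\begin{claim}\label{cla:tree}
With positive probability the vertices $x_\sigma$ are distinct and the following holds. For any three distinct strings in $2^m$ with longest common prefix $\rho$, the corresponding triple has colour $c_\rho$ if exactly one of the strings extends $\rho0$, and colour $c'_\rho$ otherwise.
\end{claim}
\begin{proof}
We bound the probabilities of three kinds of failure.

First, conditionally on all the splittings, the $x_\sigma$ are independent and uniform on sets of size $n_m$. So two of them coincide with probability at most $4^m/n_m\leq\frac14$.

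Second, let $\sigma$ extend $\rho0$ and let $\tau$ extend $\rho1$. Conditionally on the splittings at $\rho$ and its prefixes, $x_\sigma$ and $x_\tau$ are independent. By \eqref{eq:spread}, we have $(x_\sigma,x_\tau)\notin W_\rho$ with probability at most $16^m\varepsilon$. The probability that this happens for some pair is at most $4^m16^m\varepsilon=\frac14$.

Third, let $\sigma$ extend $\rho0$ and let $\tau\neq\tau'$ extend $\rho1$. Conditioning on all the splittings again, we get
\[\Pr\left((x_\sigma,x_\tau,x_{\tau'})\in Z(W_\rho,c_\rho)\right)\leq\frac{6\eta|S|^3}{n_m^3}\leq6\eta\gamma^{-3m}=\frac{6}{4\cdot8^m}.\]
The same bound holds for $Z'(W_\rho,c'_\rho)$ when two of the strings extend $\rho0$. There are at most $8^m/6$ sets of three strings, so the total probability is at most $\frac14$.

If none of these failures occurs, the conclusion holds.
\end{proof}

Fix an outcome as in Claim \ref{cla:tree}. Apply Fact \ref{fac:stable}(5) to the colouring $\rho\mapsto(c_\rho,c'_\rho)$, and choose one leaf below each child of each lowest node of the resulting subtree. We obtain distinct vertices $y_\sigma$, $\sigma\in2^\ell$, that satisfy the conclusion of Claim \ref{cla:tree} with a constant pair of colours $(c,c')$.

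If $c=c'$, these $2^\ell\geq n$ vertices form a homogeneous set, contrary to assumption.

Suppose $c\neq c'$. Let $\sigma\in 2^\ell$ have alternating digits. For $i\in[\ell]$ let $z_i=y_\tau$, where $\tau$ is any string that first differs from $\sigma$ at the $i$th digit. For $i<j$, the colour $\chi(y_\sigma,z_i,z_j)$ is $c$ if the $i$th digit of $\sigma$ is $1$, and $c'$ otherwise. Choose the first digit of $\sigma$ so that this colour is $1$ for odd $i$ and $0$ for even $i$. Then $\chi(y_\sigma,z_{2i-1},z_{2j})=1$ if and only if $i\leq j$. This is a ladder of length $\lfloor\ell/2\rfloor\geq2^d$ in the slice at $y_\sigma$, which contradicts Fact \ref{fac:stable}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
All $(2d-1)$-reduced relations are empty. So if $\hom(H)<n$, then Proposition \ref{prop:main} forces $|V|<N_{2d-1}$. Let $K_t=\log(1/\beta_t)$. By \eqref{eq:param} we have $K_0=0$ and $K_{t+1}=O_d(m(m+K_t))$. Hence $K_t=O_d(m^{t+1})$, and
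\[\log N_{2d-1}=\sum_{t\leq2d-1}K_t=O_d(m^{2d})=O_d\left((\log n)^{2d}\right).\qedhere\]
\end{proof}

\begin{remark}\label{rem:unstable}
Order $\{0,1\}^h$ lexicographically, and let $x<y<z$ be an edge if $\delta(x,y)<\delta(y,z)$. This is the basic colouring behind the classical stepping-up construction. Along a homogeneous set, the values of $\delta$ at consecutive pairs are strictly monotone, so homogeneous sets have size at most $h+1$.

In the slice at $x$, adjacency of distinct $y,z\neq x$ depends only on the comparison of $\delta(x,y)$ with $\delta(x,z)$, and on the sides of $x$ on which $y$ and $z$ lie. So each slice is a Boolean combination of boundedly many relations of the form $u(y)\leq w(z)$, that is, of blow-ups of half-graphs. Every unstable hereditary class of bipartite graphs contains all half-graphs. Thus, up to blow-ups and bounded Boolean combinations, stability is exactly the condition on the slices that separates quasi-polynomial from exponential growth.
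\end{remark}

\section{Slice-wise stable $3$-hypergraphs with small homogeneous sets}\label{sec:lower}

\subsection{A random product}
\begin{definition}
Let $H$ be a $3$-hypergraph on a set $P$, let $h\geq2$, and let $f:P\times P\to[h]$. We define a $3$-hypergraph $H[f]$ on $P^h$. Given three distinct words, let $i$ be the first position at which they do not all agree.
\begin{enumerate}
\item If their letters at position $i$ are distinct, the words form an edge exactly when these letters form an edge of $H$.
\item Otherwise the words can be named $x,y,z$ so that $x_i=y_i\neq z_i$. They form an edge exactly when $\delta(x,y)=f(z_i,x_i)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:product}
Let $|P|=b\geq2$ and $B=\lceil h\ln(bh)\rceil+2$. There is $f$ such that $\alpha(H[f])\leq\alpha(H)B^h$ and $\omega(H[f])\leq\omega(H)^2$.
\end{lemma}
\begin{proof}
Choose the values of $f$ independently and uniformly. Given distinct $p_1,\ldots,p_B\in P$ and any $j_1,\ldots,j_B\in[h]$, the probability that $f(p_s,p_t)\neq j_t$ for all $s\neq t$ is
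\[(1-1/h)^{B(B-1)}<(bh)^{-B}.\]
So we can fix $f$ such that, for every choice of the $p_t$ and $j_t$, there are $s\neq t$ with $f(p_s,p_t)=j_t$.

Let $S$ be independent in $H[f]$. For a word $u$, let $S_u$ be the set of members of $S$ that extend $u$. The letters $p$ with $S_{up}\neq\emptyset$ form an independent set of $H$. Moreover, fewer than $B$ of them satisfy $|S_{up}|\geq2$. For otherwise we could choose distinct letters $p_1,\ldots,p_B$ and words $x^t\neq y^t$ in $S_{up_t}$, and put $j_t=\delta(x^t,y^t)$. Some $s\neq t$ would satisfy $f(p_s,p_t)=j_t$, making $\{x^t,y^t,x^s\}$ an edge. Hence
\[|S_u|\leq\alpha(H)+(B-1)\max_p|S_{up}|,\]
and downward induction on the length of $u$ gives $|S|\leq\alpha(H)B^h$.

Now let $S$ be a clique. Each prefix is continued in $S$ by at most $\omega(H)$ letters. Fix $x\in S$, and choose $z\in S$ minimizing $i=\delta(x,z)$. Every $y\in S\setminus\{x\}$ has $\delta(x,y)\in\{i,f(z_i,x_i)\}$. So at most two prefixes of $x$ have more than one continuation in $S$. As $x$ was arbitrary, $|S|\leq\omega(H)^2$.
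\end{proof}

\subsection{The rank of the slices}
We need the product to increase the rank by an additive constant, which Fact \ref{fac:stable}(4) does not provide. We use the following lemma instead.

\begin{lemma}\label{lem:patch}
Let a set $Z$ be partitioned into blocks $Z_i$. Let $\mathcal S$ be a class of functions on $Z$ with $\Ldim(\mathcal S)\leq s$, and for each $i$ let $\mathcal F_i$ be a class of functions on $Z_i$ with $\Ldim(\mathcal F_i)\leq D$. Suppose that every $g\in\mathcal C$ agrees, for some $i$, with a member of $\mathcal S$ outside $Z_i$ and with a member of $\mathcal F_i$ on $Z_i$. Then $\Ldim(\mathcal C)\leq D+(s+2)^2$.
\end{lemma}
\begin{proof}
We describe a learner for $\mathcal C$. Call $Z_i$ the exceptional block of the unknown function $g$.

Run an optimal learner for $\mathcal S$ until it has made $s+1$ mistakes. One of the mistaken points lies in the exceptional block, so we now have at most $s+1$ candidates for that block. Start a separate optimal learner for $\mathcal S$ on each candidate, and one more on the rest of $Z$. Only the learner on the exceptional block can make $s+1$ mistakes. If it does, then $i$ is known, and we replace that learner by an optimal learner for $\mathcal F_i$. The total number of mistakes is at most $(s+1)+(s+2)s+1+D$.
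\end{proof}

For a $3$-hypergraph $H$ and a vertex $x$, let $\mathcal C_x(H)$ be the class of functions that agree, for some vertex $y$, with $\chi_H(x,y,\cdot)$ everywhere except possibly at $y$. Put $\lambda(H)=\max_x\Ldim(\mathcal C_x(H))$. Then $H$ is slice-wise $(\lambda(H)+1)$-stable.

\begin{lemma}\label{lem:rank}
There is an absolute constant $C_0$ such that $\lambda(H[f])\leq\lambda(H)+C_0$ for all $H$, $h$ and $f$.
\end{lemma}
\begin{proof}
Fix $x\in P^h$, and partition $P^h$ into the blocks $Z_i=\{z:\delta(x,z)=i\}$ for $i\in[h]\cup\{\infty\}$. For $z\in Z_i$ with $i\leq h$, put $\pi(z)=f(z_i,x_i)$ if this number exceeds $i$, and $\pi(z)=0$ otherwise. Put $\pi(x)=0$.

Let $g\in\mathcal C_x(H[f])$ correspond to the vertex $y\in Z_i$. For $z\notin Z_i$, the definition of $H[f]$ gives
\[g(z)=1\iff\delta(x,z)=\pi(y)\ \text{ or }\ \pi(z)=\delta(x,y).\]
The right side is a $2$-elementary relation between $y$ and $z$. Its rows form a class $\mathcal S$ whose Littlestone dimension is bounded by an absolute constant. By Lemma \ref{lem:patch}, it remains to learn $g$ on $Z_i$ with $\lambda(H)+O(1)$ mistakes when $i$ is known. This is trivial for $Z_\infty=\{x\}$, so assume $i\leq h$.

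Let $p=y_i$. For $z\in Z_i$ with $z_i\neq p$ we have $g(z)=\chi_H(x_i,p,z_i)$. Run an optimal learner for $\mathcal C_{x_i}(H)$, showing it the letter $z_i$ in place of $z$. If it makes $\lambda(H)+1$ mistakes, then the mistaken labelled letters agree with no member of $\mathcal C_{x_i}(H)$. Since the value at $p$ is unrestricted in that class, the letter $p$ must have received both labels. No other letter can receive both labels, so $p$ is now known.

It remains to learn $g$ on $\{z\in Z_i:z_i=p\}$. Let $j=f(x_i,p)$. For $z\neq y$ in this set, $g(z)=1$ if and only if $y|_{j-1}=z|_{j-1}$ and $y|_j\neq z|_j$. Thus $g(z)$ is given by a $4$-elementary relation between $(y,g(y))$ and $z$, and a bounded number of further mistakes suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $t=\lfloor(d-2)/C_0\rfloor$, where $d$ is large enough that $t\geq2$. Let $h\geq4$. Let $H_0$ have two vertices and no edges, and let $H_{s+1}=H_s[f_s]$ with $f_s$ given by Lemma \ref{lem:product}.

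Then $H_s$ has $2^{h^s}$ vertices, so the number $B$ used to form $H_{s+1}$ is at most $h^{s+2}$. Therefore
\[\alpha(H_t)\leq2h^{2t^2h}\quad\text{and}\quad\omega(H_t)\leq2^{2^t}.\]
By Lemma \ref{lem:rank} we have $\lambda(H_t)\leq1+C_0t<d$, so $H_t$ is slice-wise $d$-stable.

For large $n$ take $h=\lfloor\log n/(3t^2\log\log n)\rfloor$. Then $\hom(H_t)\leq2n^{2/3}<n$, while $H_t$ has $2^{h^t}\geq2^{(\log n)^{t-1}}$ vertices.
\end{proof}

\section{Hypergraphs of higher arity}\label{sec:higher}

\subsection{Upper bounds}
Let $R_{k,d}(n;q)$ be the least $N$ such that any $q$ slice-wise $d$-stable $k$-hypergraphs on a common set of at least $N$ vertices have a common homogeneous set of size $n$. The next lemma is the argument of Erd\H{o}s and Rado \cite{ER}, which preserves slice-wise stability.

\begin{lemma}\label{lem:ER}
For $k\geq4$ and $M=R_{k-1,d}(n;q)$, we have $R_{k,d}(n;q)\leq2^{2qM^{k-1}}$.
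\end{lemma}
\begin{proof}
Let $V_0$ be the vertex set. For $i=1,\ldots,M$, choose $v_i\in V_{i-1}$. Classify the vertices $w\in V_{i-1}\setminus\{v_i\}$ by the colours, in all $q$ hypergraphs, of the sets $F\cup\{v_i,w\}$ with $F\subseteq\{v_1,\ldots,v_{i-1}\}$ and $|F|=k-2$. Let $V_i$ be a largest class. Each step divides the size by at most $2^{qM^{k-2}+1}$, so there is a vertex $v\in V_M$.

The links of $v$, restricted to $\{v_1,\ldots,v_M\}$, are slice-wise $d$-stable $(k-1)$-hypergraphs. So they have a common homogeneous set of size $n$. This set is homogeneous for the original hypergraphs, since replacing the last vertex of a $k$-element subset by $v$ does not change its colours.
\end{proof}

Theorem \ref{thm:A} and Lemma \ref{lem:ER} with $q=1$ give the upper bound in Theorem \ref{thm:C}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Applying Theorem \ref{thm:A} repeatedly and then Lemma \ref{lem:ER}, we get
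\[R_{k,d'}(n;2q)\leq\twr_{k-1}\left((\log n)^C\right)\]
for all large $n$, where $C=C(k,d',q)$. For each $E=E_i$, let $H^\exists$ consist of the $k$-element sets some ordering of which is in $E$, and let $H^\forall$ consist of those all of whose orderings are in $E$. By Fact \ref{fac:stable}(4), these $2q$ hypergraphs are slice-wise $d'$-stable for some $d'=d'(k,d)$. Let $S$ be a common homogeneous set of size $n$.

Suppose that $E$ is not constant on tuples of distinct elements of $S$. Then $S$ is a clique of $H^\exists$ and is independent in $H^\forall$. Order $S$ linearly. As $n$ is large, Ramsey's theorem gives a subset of size $k+2^{d+1}$ on which membership of a tuple of distinct elements in $E$ depends only on its order type. Both values occur, so they occur for two order types that differ by exchanging two consecutive elements.

Fix the other $k-2$ entries so as to leave $2^{d+1}$ elements in the relevant gap. Listing these elements in a suitable direction as $u_1,u_2,\ldots$, we obtain a slice of $E$ that contains $(u_i,u_j)$, for $i\neq j$, exactly when $i<j$. The elements $u_{2i-1}$ and $u_{2j}$ then form a ladder of length $2^d$, a contradiction.
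\end{proof}

\subsection{Stepping up with stable slices}
Call a $k$-hypergraph on a linearly ordered set \emph{$r$-tame} if all its slices are $r$-elementary and, for every $(k-1)$-element set $F$, the vertices that extend $F$ to an edge form a union of at most $r$ intervals. Such a hypergraph is slice-wise $d$-stable for some $d=d(r)$.

Let $G$ be a $(k-1)$-hypergraph on a linearly ordered set $\Lambda$, where $k\geq4$. View $\{0,1\}^\Lambda$ as a set of words, ordered lexicographically, so that $\delta(x,y)\in\Lambda$ for $x\neq y$.

A nonempty set $S$ of words spans a rooted binary tree $T(S)$. Its leaves are the members of $S$, and its $|S|-1$ \emph{branching nodes} are the longest common prefixes of pairs of distinct members. The branching node of $x$ and $y$ has \emph{label} $\delta(x,y)$. Labels increase strictly along every branch. The \emph{shape} of $S$ is the isomorphism type of $T(S)$ as a rooted tree, ignoring both the labels and the distinction between left and right. For $|S|=k$, put $g(S)=1$ if the $k-1$ labels of $T(S)$ are distinct and form an edge of $G$, and $g(S)=0$ otherwise.

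\begin{lemma}\label{lem:tame}
Let $G$ be $r$-tame. Let $H$ be a $k$-hypergraph on $\{0,1\}^\Lambda$ in which membership of $S$ depends only on the shape of $S$ and on $g(S)$. Then $H$ is $r'$-tame for some $r'=r'(k,r)$.
\end{lemma}
\begin{proof}
Let $F$ be a nonempty set of words and let $y\notin F$. Let $a(y)$ be the longest prefix that $y$ shares with a member of $F$, and let $\ell(y)\in\Lambda$ be the position following this prefix. Since the alphabet has two letters, $a(y)$ is not a branching node of $T(F)$. So it lies inside an edge of $T(F)$ or above its root. We call these $2|F|-1$ places \emph{segments}, and write $e(y)$ for the segment containing $a(y)$. Let $L$ be the multiset of labels of $T(F)$.

First let $|F|=k-2$. The conditions $y\in F$, $z\in F$, $y=z$, $a(y)=a(z)$, $e(y)=e$ and $e(z)=e$ are all $1$-elementary. So it suffices to consider distinct $y,z\notin F$ on given segments, and to treat two cases. Write $S=F\cup\{y,z\}$.

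Suppose $a(y)\neq a(z)$. Then the shape of $S$ is determined by $e(y)$ and $e(z)$. This holds even if $e(y)=e(z)$, because the two possible orders of $a(y)$ and $a(z)$ along the segment give isomorphic trees. The labels are $L$, $\ell(y)$ and $\ell(z)$. So either $L$ has a repetition and $g(S)=0$, or $g(S)=1$ exactly when $(\ell(y),\ell(z))\in G_L$. This condition is $r$-elementary.

Suppose $a(y)=a(z)$. Then the shape is determined by $e(y)$, and the labels are $L$, $\ell(y)$ and $\delta(y,z)$. So $g(S)=1$ exactly when $\delta(y,z)$ lies in a union of at most $r$ intervals, whose endpoints are functions of $a(y)$. We have $\delta(y,z)\in[\mu,\nu]$ if and only if $y$ and $z$ agree at all positions before $\mu$ but not at all positions up to $\nu$. As the endpoints are also the same functions of $a(z)$, each of these agreements is an equality between a function of $y$ and a function of $z$. So the condition is $2r$-elementary.

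Now let $|F|=k-1$. For each segment, the words $y$ that leave it to the left form an interval in the lexicographic order, and $\ell(y)$ is monotone on this interval. The same holds for the words that leave it to the right. On each of these intervals the shape of $F\cup\{y\}$ is constant, and the labels are $L$ and $\ell(y)$. So on each of them the words with $g(F\cup\{y\})=1$ form at most $r$ intervals. Hence the words extending $F$ to an edge form a bounded number of intervals.
\end{proof}

Call a branching node a \emph{fork} if neither of its children is a leaf, and call $S$ a \emph{comb} if $T(S)$ has no fork. Induction on the tree gives the following bound. If every branch of $T(S)$ has at most $m$ branching nodes and at most $\varphi$ forks, then
\begin{equation}\label{eq:forks}
|S|\leq2^\varphi(m+1).
\end{equation}

In both constructions below, a $k$-element comb $S$ is an edge exactly when $g(S)=1$. Any $k-1$ branching nodes on one branch of $T(S)$ are the branching nodes of a comb contained in $S$. Therefore
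\begin{equation}\label{eq:depth}
\begin{gathered}
\text{if $S$ is homogeneous in $H$, then the labels on any branch}\\
\text{of $T(S)$ form a homogeneous set of $G$ of the same colour.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:step}
Let $k\geq5$, and let $G$ be an $r$-tame $(k-1)$-hypergraph on $\Lambda$. There is an $r'(k,r)$-tame $k$-hypergraph $H$ on $\{0,1\}^\Lambda$ with $\hom(H)\leq2^{k-3}(\hom(G)+1)$.
\end{lemma}
\begin{proof}
Consider two shapes with $k$ leaves. The shape $P_k$ is obtained from the complete binary tree with four leaves by repeating $k-4$ times the following operation: add a new root, whose other child is a new leaf. The shape $Q_k$ has two leaves on one side of its root and a comb with $k-2$ leaves on the other. Neither is a comb, and they are different since $k\geq5$.

Let a comb $S$ be an edge of $H$ when $g(S)=1$, and let any other $k$-element set be an edge unless its shape is $P_k$. Then $H$ is tame by Lemma \ref{lem:tame}.

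A clique has no subset of shape $P_k$. So each fork in its tree is preceded by fewer than $k-4$ branching nodes. An independent set has no subset of shape $Q_k$. So each fork in its tree is followed by at most $k-4$ branching nodes on any branch. In both cases every branch has at most $k-3$ forks. Now apply \eqref{eq:depth} and \eqref{eq:forks}.
\end{proof}

\subsection{The first step and the lower bound}
For $h\geq2$, let $G_3$ be the $3$-hypergraph on $\Lambda=[2^h]^h$, ordered lexicographically, whose edges are the triples of distinct words with
\[\Delta(p,q)=\Delta(p,r)=\Delta(q,r).\]
Here we write $\Delta$ for the first position of difference in $\Lambda$, keeping $\delta$ for binary words. Over a three-letter alphabet, this is the example from \cite{CT}.

The members of a clique have distinct letters at one common position. In an independent set, every prefix is continued by at most two letters. Hence
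\[|\Lambda|=2^{h^2}\quad\text{and}\quad\hom(G_3)\leq2^h.\]
A pair $(q,r)$ is in the slice at $p$ exactly when $\Delta(p,q)=\Delta(p,r)$ and the prefixes of $q$ and $r$, taken up to and including their first difference from $p$, are distinct. The words extending a given pair to an edge form at most three intervals. So $G_3$ is $3$-tame.

With four leaves there is only one shape other than the comb, so Lemma \ref{lem:step} does not apply. We use the structure of $G_3$ instead.

\begin{lemma}\label{lem:four}
There is a $4$-hypergraph $G_4$ on $\{0,1\}^\Lambda$, which is $r$-tame for an absolute constant $r$, with $\hom(G_4)\leq4^{h+1}$.
\end{lemma}
\begin{proof}
Define $g$ using $G_3$. Let a $4$-element comb $S$ be an edge when $g(S)=1$, and let any other $4$-element set be an edge when $g(S)=0$. Tameness follows from Lemma \ref{lem:tame}.

Let $S$ be homogeneous. By \eqref{eq:depth}, every branch of $T(S)$ has at most $2^h$ branching nodes. By \eqref{eq:forks}, it suffices to show that every branch has at most $h$ forks. We use the same letter for a branching node and for its label. A \emph{chain} is a triple of branching nodes on one branch. A \emph{spread triple} consists of a fork and one branching node on each side of it.

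Suppose $S$ is a clique. Then chains are edges of $G_3$ and spread triples are not. If a branch had three forks, the middle one, $p$, would have a parent $p_0$, two comparable branching nodes $q,q'$ below it on one side, and a branching node $r$ on the other side. The chains $(p_0,p,q)$, $(p_0,p,q')$, $(p_0,p,r)$ and $(p,q,q')$ give
\[\Delta(p,q)=\Delta(p,q')=\Delta(p,r)=\Delta(q,q')=s,\qquad\text{where }s=\Delta(p_0,p).\]
Since $(p,q,r)$ and $(p,q',r)$ are not edges, we have $\Delta(q,r)>s$ and $\Delta(q',r)>s$. Then $\Delta(q,q')>s$, a contradiction. So every branch has at most $2\leq h$ forks.

Suppose $S$ is independent. Then spread triples are edges of $G_3$ and chains are not. For a fork $p$, it follows that $\Delta(p,q)$ takes the same value $s(p)\in[h]$ for all branching nodes $q$ below $p$. Let $p'$ be a fork below $p$, and let $q$ be a branching node below $p'$. Then $\Delta(p,p')=\Delta(p,q)=s(p)$. As the chain $(p,p',q)$ is not an edge, $s(p')=\Delta(p',q)>s(p)$. So $s$ increases strictly along the forks of a branch, and there are at most $h$ of them.
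\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:C}]
Start from $G_3$, apply Lemma \ref{lem:four}, and then apply Lemma \ref{lem:step} repeatedly. For each $k\geq3$ this gives a $k$-hypergraph $G_k$ with $\twr_{k-1}(h^2)$ vertices and $\hom(G_k)=O_k(4^h)$. It is $r$-tame for some $r$ depending only on $k$, so it is slice-wise $d$-stable for all $d$ sufficiently large in terms of $k$. For large $n$ take $h=\lfloor\frac13\log n\rfloor$. Then $\hom(G_k)<n$ and $h^2\geq\frac1{10}(\log n)^2$.
\end{proof}

The random product of Section \ref{sec:lower} is not tame, so Lemma \ref{lem:tame} cannot be applied to it. This leaves the following question.

\begin{problem}\label{prob}
For fixed $k\geq4$, does the power of $\log n$ in Theorem \ref{thm:C} have to grow with $d$, as it does for $k=3$?
\end{problem}

\end{document}
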